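\documentclass[11pt]{article}
\usepackage{amssymb, latexsym, amsmath}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\B{\mathcal B}
\def\L{\mathcal L}
\def\p{\langle v\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\prfe}{\hspace*{\fill} $\Box$\par\smallskip\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A sharp Buchdahl inequality for stable steady states\\ of the Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine how compact a linearly stable, spherically symmetric star cluster can be in general relativity. Consider a steady state of the Einstein-Vlasov system with ADM mass $M$ and radius $R$ whose particle distribution decreases with the particle energy and depends arbitrarily on angular momentum. We prove that it has an exponentially growing mode unless
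\[
\frac{2M}{R}<\frac{17-\sqrt{33}}{24}=0.46897\ldots .
\]
The constant is optimal: there are regular steady states which come arbitrarily close to it and are linearly stable against spherically symmetric perturbations. The bound also holds in the presence of a central black hole, and we find the stability threshold for thin shells of any mass ratio around one. Both directions rest on an exact identity for the second variation of the energy, which holds at any field strength.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the largest compactness which a stable equilibrium of collisionless matter can have. We work with the Einstein-Vlasov system. Its unknowns are a Lorentz metric and a number density $f\ge0$ of particles of unit rest mass. The density is constant along the geodesic flow, and its second momentum moments form the source in the Einstein equations
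\[
G_{\alpha\beta}=8\pi T_{\alpha\beta};
\]
we use units with $G=c=1$. This is the standard relativistic model of a galaxy or a star cluster, cf.\ \cite{Rein23}. All spacetimes below are spherically symmetric and asymptotically flat.

If stability is ignored, the answer is known. Buchdahl \cite{Bu} proved $2M/R\le 8/9$ for fluid balls. Andr\'easson \cite{An08} proved the same bound for a class of matter models which includes Vlasov matter, cf.\ also \cite{KaSt}, and he showed that thin Vlasov shells come arbitrarily close to it \cite{An07}. However, it has been expected since the work of Zel'dovich and Podurets \cite{ZePo} that clusters become unstable long before this point, and simulations agree \cite{AnRe}.

The rigorous results on this transition mainly concern its two ends. Had\v zi\'c and Rein \cite{HaRe13,HaRe15} proved a coercivity estimate, and with it linear stability, for isotropic steady states of sufficiently small central redshift; \cite{HaRe13} is our starting point. Had\v zi\'c, Lin and Rein \cite{HaLiRe} showed that along isotropic families there is a growing mode once the central redshift is sufficiently large. They also showed that a cluster is stable if the associated fluid star is. G\"unther, Rein and Straub \cite{GRS} derived a Birman-Schwinger criterion and used it to prove that shells of sufficiently small mass around a black hole are stable. None of these results gives a numerical threshold, and the two traditional indicators do not provide a universal one. There is evidence for stable clusters of arbitrarily large central redshift \cite{RST}, and for stable clusters beyond the first maximum of the binding energy \cite{GSR}.

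We show that the compactness does have a universal threshold, and we compute it. Let $f_0=\phi(E,L)$ be a steady state with $\partial_E\phi<0$, where $E$ is the particle energy and $L$ the square of the angular momentum. If $f_0$ has no exponentially growing mode, then
\be\label{main}
\frac{2M}{R}<c_\ast:=\frac{17-\sqrt{33}}{24},\qquad\mbox{i.e.,}\qquad
R>\frac{3}{16}\,(17+\sqrt{33})\,M=4.2646\ldots M,
\ee
and no smaller constant will do, cf.\ Theorem~\ref{th:main}. Hence the surface redshift of a stable cluster is less than $(\sqrt{33}-5)/2=0.372\ldots$, whereas Buchdahl's bound allows the value $2$. The states which nearly saturate (\ref{main}) are necessarily thin shells. We decide the stability of such shells on both sides of the threshold, with or without a central black hole, cf.\ Theorem~\ref{th:shell}. The stable ones include clusters with a regular center which lie entirely inside the radius $6M$ of the innermost stable circular orbit. They also include shells whose mass is comparable to, or larger than, that of the black hole they surround.

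The number $c_\ast$ has a simple origin. An infinitely thin shell of counter-rotating particles obeys an ordinary differential equation, and $c_\ast$ is the compactness at which its equilibria lose stability. The radial stability of such idealized shells is classical, cf.\ \cite{Ev,BLP,GlRa09}, and we claim no novelty for it. Gleiser and Ramirez \cite{GlRa10} expected that Vlasov shells of small positive thickness behave in the same way, and left this open. We prove it for the shells defined in Section~\ref{sec:shell}. We also prove that no other distribution of matter, however thick or anisotropic, does better. Compactness bounds under a stability constraint have been computed for particular elastic materials in \cite{ANPR}.

The paper is organized as follows. Section~\ref{sec:ss} introduces the system and the steady states, and Section~\ref{sec:lin} recalls the linearized dynamics. In Section~\ref{sec:id} we rewrite the second variation of the energy as two non-negative terms plus a potential term. We integrate by parts along particle orbits, as in \cite{KS,HaRe13}. But where \cite{HaRe13} estimates the non-local terms by the Cauchy-Schwarz inequality and a small parameter, we find that they combine exactly into a variance. In Section~\ref{sec:bound} we prove (\ref{main}) by bounding the second variation along a radial displacement by an explicit total derivative. This is a calibration argument, in the spirit of the monotone quantities used for static bounds in \cite{An08,KaSt}. Section~\ref{sec:shell} treats thin shells, and Section~\ref{sec:main} collects the results.

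As in \cite{HaRe13,HaLiRe,GRS}, stability means linear stability against spherically symmetric perturbations; we make no claim about the non-linear evolution or about other perturbations. The bound (\ref{main}) holds at the surface and in every vacuum gap. We do not determine the best bound on $2m(r)/r$ inside the matter, nor the onset of instability along a given isotropic family.

\section{The spherically symmetric system and its steady states}\label{sec:ss}
In Schwarzschild coordinates the metric is
\[
-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2).
\]
We use the variables $x,v\in\R^3$ of \cite{HaRe13} and write
\[
r=|x|,\qquad w=\frac{x\cdot v}{r},\qquad L=|x\times v|^2,\qquad \p=\sqrt{1+|v|^2},
\]
so that $dv\,dx=4\pi^2dr\,dw\,dL$ on spherically symmetric functions. The system reads
\[
\partial_tf+e^{\mu-\lambda}\frac{w}{\p}\partial_rf
+\Big(e^{\mu-\lambda}\frac{L}{r^3\p}-e^{\mu-\lambda}\mu'\p-\dot\lambda w\Big)\partial_wf=0,
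\]
\[
e^{-2\lambda}=1-\frac{2m}{r},\qquad
\mu'=e^{2\lambda}\Big(\frac{m}{r^2}+4\pi rp\Big),\qquad
\dot\lambda=-4\pi re^{\lambda+\mu}\jmath,
\]
where $\mu\to0$ as $r\to\infty$,
\[
\rho=\int\p f\,dv,\quad p=\int\frac{w^2}{\p}f\,dv,\quad \jmath=\int wf\,dv,\quad
m=M_0+\int_{|x|\le r}\rho\,dx .
\]
The remaining field equation follows from these. If $M_0=0$, the center is regular. If $M_0>0$, there is a central black hole of mass $M_0$, and we consider only $r>2M_0$. In both cases we require $2m<r$.

From now on $\lambda$ and $\mu$ belong to a time-independent solution $f_0$, and $E=e^\mu\p$.

\begin{definition}\label{def:ss}
A {\em steady state} is a time-independent solution with the following properties.
\begin{itemize}
\item[(i)] $f_0\ge0$ is continuous, non-trivial and compactly supported, within $r>2M_0$ if $M_0>0$. We denote by $R_1\ge0$ and $R$ the smallest and the largest radius in the support, and put $M=m(R)$ and $\Omega=\{f_0>0\}$.
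\item[(ii)] For $R_1\le r\le R$ we have $f_0=\phi(E,L)$, where $\phi$ is continuous. On $\{\phi>0\}$ the derivative $\phi':=\partial_E\phi$ exists and is continuous and negative. Elsewhere, and off $\Omega$, we put $\phi'=0$.
\item[(iii)] $\sup_x\int|\phi'|\,dv<\infty$.
\end{itemize}
\end{definition}
This class contains the King models, the isotropic polytropes, and the compactly supported states of the form
\be\label{poly}
\phi=C_0\,(1-E/E_0)_+^j\,(L-L_0)_+^l,\qquad j\ge1,\ l>0,\ L_0\geq 0.
\ee
We assume neither that the support is connected nor that the effective potential has a single well.

It is convenient to use scale invariant quantities. Let $s=\ln r$. A subscript $s$ denotes $r\partial_r$; for functions on phase space it is taken at fixed $E$ and $L$, i.e., along particle orbits. We put
\[
a=\frac{w^2}{\p^2},\qquad b=\frac{L}{r^2\p^2},\qquad \nu=\mu_s,\qquad\kappa=b-\nu .
\]
Thus $a$ and $b$ are the squares of the radial and the tangential velocity, and $a+b<1$. Since $\p=Ee^{-\mu}$,
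\be\label{orbit}
a_s=2\kappa+2\nu a,\qquad b_s=2(\nu-1)b,\qquad w_s=\frac{\kappa}{a}\,w .
\ee
For a function $G$ on phase space we define two functions of $r$,
\[
[G]=4\pi r^2e^{2\lambda}\int\p\, Gf_0\,dv,\qquad
\overline G=\frac{\int|\phi'|w^2G\,dv}{\int|\phi'|w^2dv},
\]
the second one where the denominator is positive. Finally, let
\[
X=e^\lambda,\quad \xi=X-1,\quad z=\frac{X^2-1}{2},\quad D=[1],\quad y=[a],\quad\Sigma=D+y .
\]
The static field equations become
\be\label{field}
\lambda_s=D-z,\qquad \nu=z+y,\qquad\mbox{so that}\qquad \Sigma=\lambda_s+\nu .
\ee

\begin{lemma}\label{lem:ss}
Every steady state has the following properties.
\begin{itemize}
\item[(a)] $e^\mu\int|\phi'|w^2dv=\rho+p$, $\ \Sigma\,\overline a=[3a-a^2]$, and $\ \Sigma\,\overline b=[b-ab]$.
\item[(b)] For $r>2M_0$,
\begin{eqnarray}
y_s&=&(2\lambda_s-\nu)y+[b]-\nu D,\label{ys}\\
{[ab]}_s&=&(2\lambda_s+\nu-2)[ab]+[b^2]-\nu[b],\label{abs}\\
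\nu_s&=&(1+\nu)\lambda_s+[b]-\nu^2.\label{nus}
\end{eqnarray}
\item[(c)] For $r\ge R_1$ we have $0\le z\le\nu\le2\xi\le4$.
\end{itemize}
\end{lemma}
{\bf Proof.} Since $\partial_wf_0=\phi'e^\mu w/\p$ at fixed $r$ and $L$,
\[
e^\mu\int|\phi'|w^2G\,dv=\int f_0\,\partial_w(w\p G)\,dv .
\]
The choices $G=1,a,b$ give (a). For $R_1\le r\le R$ we can integrate with respect to $E$ and $L$,
\[
[aG]=8\pi^2e^{2\lambda-2\mu}\iint\phi\,E\sqrt{a_+}\,G\,dE\,dL .
\]
By (\ref{orbit}), $[aG]_s=2(\lambda_s-\nu)[aG]+[aG_s+(\kappa+\nu a)G]$ for $G=1$ and $G=b$. Differentiation under the integral is justified by Fubini's theorem, because $\iint_{a>0}\phi\,a^{-1/2}dE\,dL$ is locally bounded. This proves (\ref{ys}) and (\ref{abs}). Adding $z_s=(1+2z)\lambda_s$ to (\ref{ys}) gives (\ref{nus}).

Part (c) is a form of the bound in \cite{An08,KaSt}. Let $N=(\nu-2\xi)/X$. By (\ref{nus}) and $[b]\le D-y$,
\[
XN_s=[b]-\lambda_s-\nu^2\le 2\xi+\xi^2-\nu-\nu^2 ,
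\]
and the right hand side is non-positive wherever $N\ge0$. If $M_0=0$, then $N(R_1)=0$. If $M_0>0$, there are orbits with pericenter arbitrarily close to $R_1$, and at a pericenter $\nu\le b<1$. Hence at $R_1$ we have $\nu=z\le1$, which implies $N(R_1)\le0$. So $N\le0$ for $r\ge R_1$. Finally, $\xi+\xi^2/2=z\le\nu\le2\xi$ gives $\xi\le2$. \prfe

\section{The linearized system}\label{sec:lin}
The material in this section goes back to \cite{IT,HaRe13,HaLiRe,GRS}. We include short proofs, since our assumptions on the steady state differ from theirs.

Let $H$ be the real Hilbert space of spherically symmetric functions on $\Omega$ with the norm
\[
\|u\|^2=\iint e^\lambda|\phi'|u^2\,dv\,dx .
\]
The characteristic flow of the steady state preserves $\Omega$ and this measure. Its generator $\T$ is therefore skew-adjoint. The domain $D(\T)$ consists of those $u\in H$ which are absolutely continuous along almost every orbit, with time derivative $\T u\in H$. We define
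\begin{eqnarray*}
\Lambda u&=&-4\pi re^{\mu+\lambda}\int|\phi'|\,wu\,dv,\\
\B u&=&\T u+e^\mu\frac{w^2}{\p}\Lambda u+4\pi re^{2\mu+\lambda}w\int|\phi'|\frac{w^2}{\p}u\,dv .
\end{eqnarray*}
By Lemma~\ref{lem:ss}(a), $\B-\T$ is bounded and skew-symmetric. Thus $\B$ is skew-adjoint on $D(\T)$, and it reverses parity in $w$. If we write $\delta f=\phi'u$ and eliminate $\delta\mu'$ and $\dot{\delta\lambda}$ from the linearized Vlasov equation, the linearized system becomes
\be\label{lin}
\partial_tu=-\B u+e^{2\mu-\lambda}(2\nu+1)\frac wr\,\delta\lambda,\qquad
\delta\lambda=\frac{e^{2\lambda}}{r}\int_{|x|\le r}\int\p\,\phi'u\,dv\,dx .
\ee
For odd $h\in D(\T)$ the last term in $\B h$ vanishes, and $\phi'\B h$ is the linearly dynamically accessible perturbation generated by $h$ in the sense of \cite{HaRe13}. Its metric perturbation is $\Lambda h$, i.e.,
\be\label{constraint}
\Lambda h=\frac{e^{2\lambda}}{r}\int_{|x|\le r}\int\p\,\phi'\,\B h\,dv\,dx .
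\ee
Indeed, for $\psi\in C^1([0,\infty[)$ Lemma~\ref{lem:ss}(a) gives $\B(e^{-\lambda}\p\psi)=e^{\mu-2\lambda}w\psi'$. Pairing this with $h$ yields the weak form of (\ref{constraint}).

Twice the free energy of \cite{HaRe13}, evaluated at $\phi'\B h$, is
\be\label{Qdef}
Q(h)=\|\B h\|^2-\int e^{\mu-\lambda}(2\nu+1)(\Lambda h)^2dr,\qquad h\in D(\T)\ \mbox{odd}.
\ee
The second term is bounded by $C\|h\|^2$, so $Q$ is closed and bounded below. The associated self-adjoint operator on odd functions is the Antonov operator
\[
\L h=-\B^2h+e^{2\mu-\lambda}(2\nu+1)\frac wr\,\Lambda h .
\]
By (\ref{constraint}), if $\partial_t^2h+\L h=0$, then $u=\B h-\partial_th$ solves (\ref{lin}). These are the solutions whose even part is dynamically accessible; the odd part is arbitrary. Let
\[
\sigma_0=\inf\{Q(h):\ h\in D(\T)\ \mbox{odd},\ \|h\|=1\}.
\]
We call the steady state {\em linearly stable} if $\sigma_0>0$, and {\em unstable} if $\sigma_0<0$.

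\begin{proposition}\label{prop:lin}
If $\sigma_0>0$, then $\|u(t)\|\le C\|u(0)\|$ for all $t$ and all solutions as above. If $\sigma_0<0$, then (\ref{lin}) has a non-trivial solution $u=e^{\sqrt{-\sigma_0}\,t}\,u_0$ with $u_0\in H$.
\end{proposition}
{\bf Proof.} If $\sigma_0>0$, then $Q(h)\ge\sigma_0\|h\|^2$ and $Q(h)\ge\|\B h\|^2-C\|h\|^2$ together give $c\|\B h\|^2\le Q(h)\le\|\B h\|^2$ with $c>0$. The conserved quantity $\|\partial_th\|^2+Q(h)$ is therefore equivalent to $\|u\|^2$.

By Definition~\ref{def:ss}(iii), $\int_{|x|\le r}\int|\phi'|\,dv\,dx\le Cr^3$. Hence (\ref{constraint}) expresses $\Lambda h$ as the image of $\B h$ under a Hilbert-Schmidt operator from $H$ to $L^2([R_1,R])$. If $\sigma_0<0$, a minimizing sequence is bounded in the graph norm of $\B$. A weak limit point $h$ satisfies $\|h\|\le1$ and $Q(h)\le\sigma_0$. It is therefore a minimizer, $\L h=\sigma_0h$, and we take $u_0=\B h-\sqrt{-\sigma_0}\,h$. \prfe

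\section{An identity for the free energy}\label{sec:id}
We use the measure $d\varpi=e^\lambda|\phi'|E^2a\,dv\,dx$ on $\Omega$. By Lemma~\ref{lem:ss}(a),
\be\label{measure}
\int G\,d\varpi=\int re^{\mu-\lambda}\,\Sigma\,\overline G\,ds .
\ee
For odd $h\in D(\T)$ we define the even functions
\[
\eta=\frac{h}{e^\lambda rw},\qquad\zeta=\eta-\overline\eta,\qquad
\alpha=\eta_s+(1-\nu)\eta+\Sigma\zeta .
\]
One may think of $\eta$ as the relative radial displacement of the particles on a given orbit, and of $\alpha$ as the resulting strain in proper length.

\begin{theorem}\label{th:id}
Let $K\in[-1,0]$; if $R_1>0$, let $K\in\R$ be arbitrary. Then for every odd $h\in D(\T)$,
\be\label{id}
Q(h)=\int\Big(a(\alpha+K\eta)^2+\Sigma\big(1+b+\overline b-K(a+\overline a)\big)\zeta^2+V_K\,\eta^2\Big)\,d\varpi,
\ee
where
\[
V_K=3b(1-\nu)-2\nu-\nu^2+[ab]+K\big(3\kappa+[3a-a^2]+a(3\nu-1-K)\big).
\]
\end{theorem}
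{\bf Proof.} {\em Step 1: The two terms in $Q$.} By Lemma~\ref{lem:ss}(a), $\Lambda h=-\Sigma\overline\eta$. By (\ref{orbit}), $\T h=E\big(a\eta_s+a(1+\lambda_s)\eta+\kappa\eta\big)$. Hence $\B h=E(a\alpha+\kappa\eta)$, and
\be\label{Q1}
Q(h)=\iint e^\lambda|\phi'|E^2(a\alpha+\kappa\eta)^2dv\,dx-\int\Sigma(1+2\nu)\overline\eta^2d\varpi .
\ee

\smallskip\noindent
{\em Step 2: Integration by parts along one orbit.} Along an orbit $dt=re^{\lambda-\mu}a^{-1/2}|ds|$, and $e^\lambda dv\,dx=4\pi^2dt\,dE\,dL$. By Sard's theorem, for almost every $(E,L)$ the orbits in $\Omega$ are periodic, with $\kappa\ne0$ at their turning points. Consider such an orbit on which $h$ is an $H^1$ function of time. Since $h$ is odd, it vanishes at a turning point, say at $t=0$, while $|w|\ge c|t|$ nearby. So $h^2/|w|\to0$ there, and by Hardy's inequality $\eta$ and $a\eta_s$ are square integrable in $t$. The function $\Sigma\overline\eta$ is bounded on the orbit by (\ref{constraint}).

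For $F=\kappa\eta^2$ and $F=a\eta^2$ the function $re^{\lambda-\mu}\sqrt a\,F$ thus vanishes at the turning points. Integrating its derivative gives
\be\label{parts}
\oint\big(aF_s+(\kappa+a(1+\lambda_s))F\big)\,dt=0 .
\ee
For $F=\kappa\eta^2$ the integrand is $\kappa^2\eta^2+2a\kappa\eta\eta_s+a(\kappa_s+(1+\lambda_s)\kappa)\eta^2$. Subtracting it from $(a\alpha+\kappa\eta)^2$ leaves
\[
a\big(a\alpha^2+2\Sigma\kappa\eta\zeta+\Pi\eta^2\big),\qquad
\Pi=2\kappa(1-\nu)-(1+\lambda_s)\kappa-\kappa_s .
\]
By (\ref{orbit}), (\ref{nus}), and $\lambda_s=\Sigma-\nu$,
\[
\Pi=3b(1-\nu)-2\nu-\nu^2+[b]+\Sigma(1+2\nu-b).
\]
For $F=a\eta^2$ we substitute $\eta_s=\alpha-(1-\nu)\eta-\Sigma\zeta$ and use $\eta^2-2\eta\zeta=\overline\eta^2-\zeta^2$. The integrand in (\ref{parts}) becomes
\[
a\big(2a\eta\alpha+(3\kappa+a(3\nu-1))\eta^2+a\Sigma(\overline\eta^2-\zeta^2)\big).
\]
Adding $K$ times this expression, we arrive at
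\begin{eqnarray}
\oint(a\alpha+\kappa\eta)^2dt&=&\oint a\Big(a(\alpha+K\eta)^2+\big(\Pi+3K\kappa+Ka(3\nu-1-K)\big)\eta^2\nonumber\\
&&\qquad{}+2\Sigma\kappa\eta\zeta+Ka\Sigma(\overline\eta^2-\zeta^2)\Big)\,dt.\label{oneorbit}
\end{eqnarray}

\smallskip\noindent
{\em Step 3: Summation over the orbits.} The large bracket in (\ref{oneorbit}) equals
\[
a(\alpha+K\eta)^2+(1+K)(3b-Ka)\eta^2+O(r^2)(\eta^2+\overline\eta^2).
\]
We have $\int r^2(\eta^2+\overline\eta^2)\,d\varpi\le C\|h\|^2$. The second term is non-negative for $K\in[-1,0]$, and it can be absorbed into the third if $R_1>0$. So we may integrate (\ref{oneorbit}) against $|\phi'|E^2dE\,dL$, and every term is integrable.

We insert the result into (\ref{Q1}) and write $[b]=[ab]+\Sigma\overline b$. The terms which contain the factor $\Sigma$ but not $K$ are $\Sigma$ times
\[
(1+2\nu)(\eta^2-\overline\eta^2)-2\nu\eta\zeta-b(\eta^2-2\eta\zeta)+\overline b\,\eta^2 .
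\]
Since $\overline\zeta=0$, the average of this expression at fixed $r$ equals that of $(1+b+\overline b)\zeta^2$. Similarly, $a\Sigma(\overline\eta^2-\zeta^2)$ has the same average as $\Sigma\overline a\,\eta^2-\Sigma(a+\overline a)\zeta^2$. Now (\ref{measure}) and $\Sigma\overline a=[3a-a^2]$ give (\ref{id}). \prfe

\noindent
{\bf Remark.} For $K=-1$ we get $V_{-1}=\nu(1-\nu-3a-3b)-[3a-a^2-ab]$. In the Newtonian limit the leading term is $m/r$, and (\ref{id}) reduces to the Antonov-type bound which underlies \cite{HaRe13}.

\section{The compactness bound}\label{sec:bound}
Throughout this section $r_1\in\,]R_1,R]$ is a radius with $p(r_1)=0$, for example $r_1=R$. Then $f_0$ vanishes at $|x|=r_1$, and no orbit in $\Omega$ crosses this radius. We test $Q$ with
\[
h=e^\lambda rw\,\beta(r)\ \mbox{ for } r<r_1,\qquad h=0\ \mbox{ for }r>r_1,\qquad
\beta_s=(A-1+\nu)\beta,\quad\beta>0 .
\]
The continuous function $A=A(r)$ is chosen below, with $A-1=O(r^2)$ at a regular center. Then $h$ and $\T h$ are bounded, so that $h\in D(\T)$. Let
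\[
J=re^{\mu-\lambda}\beta^2,\qquad\mbox{so that}\qquad J_s=(2A-1+3\nu-\lambda_s)J .
\]
Integrals with respect to $s$ extend over $R_1<r<r_1$.

\begin{lemma}\label{lem:test}
$Q(h)=\int J\,I\,ds$, where
\[
I=-[(aA+b+\nu)^2]+2[b]+y\big(2A^2+(A-1+\nu)^2-2\nu^2\big)-\Sigma(2y+z).
\]
\end{lemma}
{\bf Proof.} Here $\eta=\beta$, $\zeta=0$, and $\alpha=A\beta$. Theorem~\ref{th:id} with $K=0$ and Lemma~\ref{lem:ss}(a) give $Q(h)=\int JI_0\,ds$ with
\[
I_0=[3a-a^2]A^2+3(1-\nu)[b-ab]+\Sigma([ab]-2\nu-\nu^2).
\]
Let $P=y+[ab]$. By (\ref{ys}) and (\ref{abs}),
\[
\frac{(JP)_s}{J}=(2A-1+2\nu+\lambda_s)y+(2A-3+3\nu+\Sigma)[ab]+[b^2]+(1-\nu)[b]-\nu D .
\]
Expanding the square in $I$ and using (\ref{field}), we see that $I_0=I+(JP)_s/J$. The function $JP$ vanishes at both ends of the interval. \prfe

We now introduce the constants
\[
b_\ast=\frac{\sqrt{33}-5}{4}=0.186140\ldots,\qquad q=1+b_\ast .
\]
They satisfy $2b_\ast^2+5b_\ast=1$, $\ q^2=2-q/2$, and $c_\ast=1-(1+2b_\ast)^{-2}$. In particular, $2m/r\ge c_\ast$ is equivalent to $\xi\ge2b_\ast$. Our calibration is
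\[
W=(4-2qX)\nu+W_0(X),\qquad W_0(X)=(X-1)\Big(q^2X+\frac{X-7}{2}\Big).
\]
Inserting $\nu=z+y$ we can also write it as
\be\label{omega}
W=\omega(\xi)+(4-2qX)y,\qquad\omega(\xi)=\xi\,(2b_\ast-\xi)\Big(\frac{b_\ast}{2}+q\xi\Big).
\ee

\begin{lemma}\label{lem:cal}
With $\theta=A-1$,
\be\label{cal}
I-\frac{(JW)_s}{J}=-\big[(aA+b+\nu+1-qX)^2\big]+\Gamma,
\ee
where
\[
\Gamma=G_0-2\theta\omega+\big(G_1+3\theta^2+2\theta(b_\ast+q\xi+z)\big)y+(G_2+2\theta)y^2-y^3,
\]
\begin{eqnarray*}
G_0&=&zX\omega'-(1+4z)\omega\\
&=&\xi^2\Big(\big(\tfrac{11}{4}q-3\big)+\big(\tfrac{21}{4}q-9\big)\xi+\big(3q-\tfrac92\big)\xi^2+\tfrac q2\xi^3\Big),\\
G_1&=&\xi\Big(\big(\tfrac{15}{2}q-14\big)+\big(\tfrac{21}{2}q-17\big)\xi+(3q-1)\xi^2-\tfrac14\xi^3\Big),\\
G_2&=&4qX-9-X^2 .
\end{eqnarray*}
\end{lemma}
{\bf Proof.} We have
\begin{eqnarray*}
-[(aA+b+\nu)^2]&=&-[(aA+b+\nu+1-qX)^2]\\
&&{}+2(1-qX)(yA+[b]+\nu D)+(1-qX)^2D,
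\end{eqnarray*}
and by (\ref{nus}),
\[
\frac{(JW)_s}{J}=(2A-1+3\nu-\lambda_s)W+(XW_0'-2qX\nu)\lambda_s+(4-2qX)\big((1+\nu)\lambda_s+[b]-\nu^2\big).
\]
We substitute these formulas, together with $\lambda_s=D-z$ and $\Sigma=D+y$, into the left hand side of (\ref{cal}). Outside the square, the terms containing $[b]$ cancel. The coefficient of $D$ is $q^2X^2-3+z+W_0-XW_0'$, which vanishes identically. What remains is
\begin{eqnarray*}
\Gamma&=&y\big(2A^2+(A-1+\nu)^2+2(1-qX)A-2\nu^2-2y-z\big)-(2A-1+3\nu+z)W\\
&&{}+z(XW_0'-2qX\nu)+(4-2qX)(z+z\nu+\nu^2).
\end{eqnarray*}
The terms which depend on $\theta$ are $3y\theta^2-2\theta\big(\omega-y(qX+\nu-1)\big)$. For $\theta=0$,
\[
\Gamma=-2\nu^2(4-2qX)-y(\nu^2+2y+z)-(1+3\nu+z)W_0+z(XW_0'-2qX\nu).
\]
With $\nu=z+y$ this is $G_0+G_1y+G_2y^2-y^3$, where
\[
G_0=z^2(2qX-8)-(1+4z)W_0+zXW_0',\qquad G_1=z(6qX-17-z)-3W_0 .
\]
The stated forms follow from $z=\xi+\xi^2/2$ and $q^2=2-q/2$. \prfe

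The point of (\ref{cal}) is that $\Gamma$ involves neither the density nor the tangential pressure. It is a polynomial in $\xi$, $y$, and the control $\theta$, which we now fix:
\be\label{theta}
\theta=4\xi\,(1-10\xi)_+ .
\ee

\begin{lemma}\label{lem:sign}
Let $0\le\xi\le2$ and $y\ge0$, and let $\theta$ be given by (\ref{theta}). Then $G_1\le0$, $G_2<-3$, and $\Gamma\le-0.015\,\xi^2$.
\end{lemma}
{\bf Proof.} Since $1.18614<q<1.18615$,
\[
G_0\le\xi^2(0.262-2.77\xi-0.94\xi^2+0.6\xi^3),\qquad
G_1\le-\xi(5.1+4.5\xi-2.6\xi^2)\le0,
\]
and $G_2\le4q^2-9<-3$.

Let $\xi\ge0.1$, so that $\theta=0$ and $\Gamma\le G_0$. If $\xi\le1.5$, then $G_0\le\xi^2(0.262-2.77\xi)\le-0.015\xi^2$. If $1.5\le\xi\le2$, then $-0.94\xi^2+0.6\xi^3\le0.52\xi$, and the same bound follows.

Let $\xi\le0.1$, so that $0\le\theta\le\min(4\xi,0.1)$. Here $\omega\ge b_\ast^2\xi$, and $8b_\ast^2>0.277$. Hence
\[
G_0-2\theta\omega\le\xi^2\big(0.262-2.77\xi-0.277(1-10\xi)\big)=-0.015\,\xi^2 .
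\]
Moreover, $b_\ast+q\xi+z\le0.41$. The coefficient of $y$ in $\Gamma$ is therefore at most $-5.1\xi+4\xi(0.3+0.82)\le0$, and that of $y^2$ is negative. \prfe

\begin{theorem}\label{th:bound}
If $p(r_1)=0$ and $2m(r_1)/r_1\ge c_\ast$ for some $r_1\in\,]R_1,R]$, then the steady state is unstable.
\end{theorem}
{\bf Proof.} Lemma~\ref{lem:sign} applies on $[R_1,r_1]$ by Lemma~\ref{lem:ss}(c).

Suppose first that $M_0=0$. Then $JW$ vanishes at $R_1$, and $W=\omega(\xi)$ at $r_1$. Lemmas~\ref{lem:test}--\ref{lem:sign} give
\be\label{key}
Q(h)\le J(r_1)\,\omega(\xi(r_1))-0.015\int J\xi^2ds .
\ee
By assumption $\xi(r_1)\ge2b_\ast$, so that $\omega(\xi(r_1))\le0$ and $Q(h)<0$.

If $M_0>0$, the boundary term at $R_1$ may have the wrong sign, and we replace $W$ by $\widetilde W=W+g$ with $g=\max(-\omega,0)$. Almost everywhere on the set $\{\xi\le2b_\ast\}$ we have $(Jg)_s=0$, so that
\[
I-\frac{(J\widetilde W)_s}{J}\le-0.015\,\xi^2 .
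\]
On the set $\{\xi>2b_\ast\}$ we have $\theta=0$ and $g=-\omega>0$. There (\ref{omega}) shows that $g'/g\ge1/\xi$, and hence $Xg'\ge g$. Therefore
\[
\frac{(Jg)_s}{J}=(1+3\nu)g+(Xg'-g)(D-z)\ge(1+4z)g-zXg'=G_0,
\]
and
\[
I-\frac{(J\widetilde W)_s}{J}\le\Gamma-G_0\le-3y^2 .
\]
On both sets the left hand side is non-positive, and it is negative where $y>0$. Since $y=0$ at both ends of the interval, $\widetilde W\ge0$ at $R_1$ and $\widetilde W=0$ at $r_1$. Integration gives $Q(h)<0$. \prfe

\section{Thin shells}\label{sec:shell}
Fix two numbers with $1\le X_1<X_2$ and $X_1X_2<3$, and put
\[
b_0=\frac{X_1X_2-1}{2}\in\,]0,1[,\qquad q_0=\frac{X_1+X_2}{2}.
\]
We call a steady state an {\em $\epsilon$-shell of type $(X_1,X_2)$} if $R_1>0$,
\[
\ln\frac{R}{R_1}\le\epsilon,\qquad|X(R_1)-X_1|\le\epsilon,\qquad|X(R)-X_2|\le\epsilon,
\]
and $a\le\epsilon$, $|b-b_0|\le\epsilon$ on $\Omega$. Thus $2M_0/R$ and $2M/R$ are close to $1-X_1^{-2}$ and $1-X_2^{-2}$ respectively. Apart from Definition~\ref{def:ss}, nothing is assumed about the internal structure of the shell.

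\begin{theorem}\label{th:shell}
Let
\[
\Delta=10X_1X_2-6-X_1X_2(X_1+X_2)^2 .
\]
If $\Delta\neq 0$, there exists $\epsilon>0$ such that every $\epsilon$-shell of type $(X_1,X_2)$ is linearly stable in the case $\Delta>0$, and unstable in the case $\Delta<0$.
\end{theorem}
{\bf Proof.} Let $\epsilon\le1$. All constants depend only on $X_1$ and $X_2$. By Lemma~\ref{lem:ss}(c), $X,z,y,\nu\le4$ in the shell, and hence $\int D\,ds=\int(\lambda_s+z)\,ds\le C$. By (\ref{nus}),
\[
X\Big(\frac{1+\nu+b_0}{X}\Big)_s=[b-b_0]+b_0z-\nu^2 .
\]
The integral of the modulus of the right hand side over the shell is $O(\epsilon)$. At $R_1$ we have $\nu=z$, so that $(1+\nu+b_0)/X=q_0+O(\epsilon)$ there. Thus throughout the shell
\[
\nu=q_0X-1-b_0+O(\epsilon),\qquad y=q_0X-\frac{X^2+1+2b_0}{2}+O(\epsilon).
\]
Moreover, $[ab]=b_0y+O(\epsilon)$ and $[a^2]=O(\epsilon)$. It follows that on $\Omega$,
\begin{eqnarray*}
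3b(1-\nu)-2\nu-\nu^2+[ab]&=&1+\tfrac{11}{2}b_0+b_0^2-\Big(q_0^2+\frac{b_0}{2}\Big)X^2+O(\epsilon),\\
3\kappa+[3a-a^2]&=&\tfrac32(1+2b_0-X^2)+O(\epsilon).
\end{eqnarray*}
We apply Theorem~\ref{th:id} with $K=-(2q_0^2+b_0)/3$. Then the terms containing $X^2$ cancel, and
\[
V_K=1+5b_0-q_0^2(1+2b_0)+O(\epsilon)=\frac\Delta4+O(\epsilon).
\]
Since $K<0$, the first two terms in (\ref{id}) are non-negative. If $\Delta>0$ and $\epsilon$ is small, then for all odd $h\in D(\T)$,
\[
Q(h)\ge\frac\Delta8\int\eta^2d\varpi=\frac{\Delta}{8}\iint e^\lambda|\phi'|\,\frac{e^{2\mu-2\lambda}}{r^2}\,h^2dv\,dx ,
\]
so that $\sigma_0>0$. If $\Delta<0$, we take $\eta=1$. Then $\zeta=0$ and $\alpha=1-\nu$, and (\ref{id}) gives $Q(h)=(\Delta/4+O(\epsilon))\int d\varpi<0$. \prfe

It remains to show that such shells exist. The thin shells in \cite{An07} have compactness tending to $8/9$; we need to prescribe the compactness.

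\begin{proposition}\label{prop:exist}
Let $j\ge1$ and $l>0$. For every type $(X_1,X_2)$ and every $\epsilon>0$ there exists an $\epsilon$-shell of this type with $\phi$ of the form (\ref{poly}). If $X_1=1$, it has a regular center.
\end{proposition}
{\bf Proof.} {\em Step 1: Reduction to an ODE.} For $r\le1$ we take vacuum with $M_0=(1-X_1^{-2})/2$. Let $L_0=b_0/(1-b_0)$, and for $r\ge1$ define
\[
\chi=\ln E_0-\mu-\tfrac12\ln(1+L_0/r^2).
\]
We substitute $w=\sqrt{1+L_0/r^2}\,\tilde w$ and $L=L_0+(r^2+L_0)\ell$, and put $\gamma=\sqrt{1+\tilde w^2+\ell}$. Then
\be\label{ab}
\frac{E}{E_0}=e^{-\chi}\gamma,\qquad a=\frac{\tilde w^2}{\gamma^2},\qquad
b=\frac1{\gamma^2}\Big(\frac{L_0}{r^2+L_0}+\ell\Big).
\ee
For the ansatz (\ref{poly}) we rescale $\tilde w$ by $\sqrt\chi$ and $\ell$ by $\chi$ in the momentum integrals and find
\[
D=C_0X^2\chi_+^n\,d_1(r,\chi),\qquad y=C_0X^2\chi_+^{n+1}\,d_2(r,\chi),\qquad n=j+l+\tfrac32,
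\]
with continuous, positive functions $d_1,d_2$. Up to a common factor, $d_1(1,0)$ and $d_2(1,0)$ are the values at $\tau=1$ of
\[
\iint_{\ell>0}\Big(\tau-\frac{\tilde w^2+\ell}{2}\Big)_+^j\ell^l\,d\tilde w\,d\ell
\quad\mbox{and}\quad
\iint_{\ell>0}\Big(\tau-\frac{\tilde w^2+\ell}{2}\Big)_+^j\ell^l\,\tilde w^2\,d\tilde w\,d\ell .
\]
The second integral is homogeneous of degree $n+1$ in $\tau$. An integration by parts in $\tilde w$ shows that its derivative is the first one. Hence $d_1(1,0)=(n+1)d_2(1,0)$.

The static field equations are now
\[
\lambda_s=D-z,\qquad\chi_s=\frac{L_0}{r^2+L_0}-z-y ,
\]
and we impose $X=X_1$, $\chi=0$ at $s=0$.

\smallskip\noindent
{\em Step 2: The limit of large amplitude.} Let $C_0=\delta^{-n-1}$, $s=\delta\hat s$, and $\chi=\delta\hat\chi$. The rescaled system has a right hand side which is continuous in all variables up to $\delta=0$. For $\delta=0$ it reads
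\[
\frac{d\lambda}{d\hat s}=d_1(1,0)X^2\hat\chi_+^n,\qquad
\frac{d\hat\chi}{d\hat s}=b_0-\nu,\qquad
\nu=z+y,\qquad y=\frac{d_1(1,0)}{n+1}X^2\hat\chi_+^{n+1}.
\]
This system is locally Lipschitz. It implies that $d\nu/d\hat s=(1+\nu+b_0)\,d\lambda/d\hat s$, and so
\[
\nu=q_0X-1-b_0,\qquad y=\tfrac12(X-X_1)(X_2-X).
\]
Since $y\ge0$, we have $X\le X_2$, and the solution is global. As $\nu$ is non-decreasing, $\hat\chi$ is concave, and its initial slope is $X_1(X_2-X_1)/2>0$. If $\hat\chi$ stayed positive, it would be non-decreasing and $\lambda$ would be unbounded. Hence $\hat\chi$ has a first positive zero $\hat s_0$. There $y=0$ and $X>X_1$, so that $X=X_2$, and the slope of $\hat\chi$ is $X_2(X_1-X_2)/2<0$.

\smallskip\noindent
{\em Step 3: Small $\delta>0$.} By continuous dependence, the solutions converge in $C^1([0,\hat s_0+1])$ as $\delta\to0$. Thus $\hat\chi$ has a first positive zero $\hat s_\delta\to\hat s_0$, at which $X\to X_2$. We put $R=e^{\delta\hat s_\delta}$, continue the solution by vacuum for $r>R$, and choose $E_0$ such that $\mu(\infty)=0$. Since $\chi$ vanishes at $r=1$ and $r=R$, the resulting $f_0$ is continuous and constant along orbits. It is a steady state in the sense of Definition~\ref{def:ss}, with $R_1=1$. On $\Omega$ we have $\gamma<e^\chi=1+O(\delta)$, so that $a=O(\delta)$ and $b=b_0+O(\delta)$ by (\ref{ab}). \prfe

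\noindent
{\bf Remark.} As $X_2\to X_1>1$, i.e., for light shells around a black hole, the condition $\Delta>0$ becomes $X_1^2<3/2$. This is the condition $R>6M_0$ for stable circular orbits. In the opposite case $X_1=1$ we have $X_2=1+2b_0$ and
\be\label{Delta1}
\Delta=4b_0\,(1-5b_0-2b_0^2),
\ee
which is positive precisely for $b_0<b_\ast$.

\section{The sharp inequality}\label{sec:main}
\begin{theorem}\label{th:main}
Let $c_\ast=(17-\sqrt{33})/24$, and consider steady states in the sense of Definition~\ref{def:ss}.
\begin{itemize}
\item[(a)] If $2M/R\ge c_\ast$, then the linearized Einstein-Vlasov system has an exponentially growing mode. This holds with a regular center and with a central black hole.
\item[(b)] For every $c<c_\ast$ there exists a linearly stable steady state of the form (\ref{poly}) with a regular center and $2M/R>c$.
\item[(c)] There is a universal constant $C$ with the following property. If a steady state with a regular center is not unstable and $2M/R\ge c_\ast-\delta$, then
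\[
m\big((1-\tau)R\big)\le C\sqrt{\delta/\tau}\;R,\qquad0<\tau\le\tfrac12 .
\]
\end{itemize}
\end{theorem}
{\bf Proof.} Part (a) follows from Theorem~\ref{th:bound} with $r_1=R$ and Proposition~\ref{prop:lin}.

For (b) we take $X_1=1$ and $X_2=1+2b_0$, with $0<b_0<b_\ast$ so close to $b_\ast$ that $1-X_2^{-2}>c$. By (\ref{Delta1}), $\Delta>0$. The assertion follows from Proposition~\ref{prop:exist} and Theorem~\ref{th:shell} with $\epsilon$ small.

For (c), part (a) shows that $0<2b_\ast-\xi(R)\le C\delta$, and hence $\omega(\xi(R))\le C\delta$. Since $Q(h)\ge0$, the estimate (\ref{key}) with $r_1=R$ gives
\[
\int J\xi^2ds\le C\delta\,J(R).
\]
We extend $\beta$ to $r<R_1$ by the same differential equation; there $\xi=0$. We have $(\ln JX)_s=1+3\nu+2\theta\le14$ and $1\le X\le3$, so that $J\ge J(R)/C$ on $[R/2,R]$. For $(1-\tau)R\le r\le R$,
\[
\xi\ge\frac z2\ge\frac{m((1-\tau)R)}{2R}.
\]
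This interval has length at least $\tau$ in the variable $s$, and (c) follows. \prfe

\noindent
{\bf Remark.} For thin shells with a regular center the binding energy criterion of \cite{ZePo} becomes exact. Let $\mathcal N=\iint e^\lambda f_0\,dv\,dx$ be the particle number. In an $\epsilon$-shell of type $(1,1+2b_0)$ we have $\p^{-2}=1-b_0+O(\epsilon)$ and $D=\lambda_s+O(1)$. Hence
\[
\frac{\mathcal N}{R}\to\sqrt{1-b_0}\,\Big(1-\frac1{X_2}\Big),\qquad
\frac{M}{\mathcal N}\to\frac{1+b_0}{(1+2b_0)\sqrt{1-b_0}}\qquad\mbox{as }\epsilon\to0 .
\]
The derivative of the last expression has the sign of $2b_0^2+5b_0-1$. The limiting fractional binding energy $1-M/\mathcal N$ therefore attains its maximum, about $0.042$, exactly at the stability threshold $b_0=b_\ast$. For shells of finite thickness, the simulations in \cite{AnRe} place the onset of instability at binding energies between $0.039$ and $0.041$.

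\end{document}
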